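\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\spt}{\operatorname{spt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[The homological obstruction to positive intermediate curvature]{A short proof of the homological obstruction to positive intermediate curvature}
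\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazurowski, Wang, and Yao showed that a closed $n$-manifold whose universal cover has no homology in the top $m$ degrees carries no metric of positive $m$-intermediate curvature, provided that $m=1$, or that $m\le 4$ and $n\le 6$. We give a short proof that treats all the cases with $m\ge 2$ together, including aspherical manifolds of dimension at most five. It rests on one weighted curvature inequality and a covering space argument, and it only needs the real homology to vanish.
\end{abstract}

\maketitle

\section{Introduction}

The Bonnet-Myers theorem shows that a closed manifold with non-compact universal cover has no metric of positive Ricci curvature. The $K(\pi,1)$ conjecture is the counterpart for scalar curvature: it rules out positive scalar curvature when the universal cover is contractible. Dimension three was settled by work of Schoen-Yau \cite{SY79} and Gromov-Lawson \cite{GL}, dimension four by Chodosh-Li \cite{CL}, and dimension five by Chodosh-Li \cite{CL} and Gromov \cite{Gro20}.

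Between these two curvature conditions lie the $m$-intermediate curvatures (Definition \ref{def:Cm}) of Brendle-Hirsch-Johne \cite{BHJ}, who proved that for $n\le 7$ the $m$-intermediate curvature of a closed product $N^{n-m}\times T^m$ cannot be positive. Mazurowski-Wang-Yao \cite{MWY} conjectured that, for $n\le 7$, the same holds whenever the top $m$ homology groups of the universal cover vanish. They proved this in a range of cases. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $1\le m\le n-1$, and assume either that $m=1$, or that $m\le 4$ and $n\le 6$. If $M^n$ is a closed connected manifold whose universal cover $\overline M$ has
\begin{equation}\label{eq:acyclic}
H_j(\overline M,\R)=0\qquad\text{for } n-m+1\le j\le n,
\end{equation}
then no metric on $M$ has positive $m$-intermediate curvature.
\end{theorem}

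These are the pairs $(n,m)$ of \cite[Theorem 4]{MWY}: every $m$ for $n\le5$, $m\le 4$ for $n=6$, and $m=1$ for $n\ge 7$. The hypothesis there is the vanishing of the integral groups, which implies \eqref{eq:acyclic} because $H_j(\overline M,\R)=H_j(\overline M,\Z)\otimes\R$. The cases $m=n-1$ are quoted in \cite{MWY} from the works above. Here they are proved along with the others.

\begin{corollary}
Closed aspherical manifolds have no metric of positive scalar curvature in dimensions $3$, $4$, $5$, and no metric of positive $4$-intermediate curvature in dimension $6$.
\end{corollary}

\subsection{Further Discussion and Proof Ideas}

We begin with the curvature condition. Our sign convention makes $\Rm(e_i,e_j,e_i,e_j)$ a sectional curvature.

\begin{defn}[\cite{BHJ}]\label{def:Cm}
A Riemannian $n$-manifold has {\em positive $m$-intermediate curvature} if
\[
C_m(e_1,\dots,e_m):=\sum_{i=1}^m\sum_{j=i+1}^n \Rm(e_i,e_j,e_i,e_j)>0
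\]
for every orthonormal basis $e_1,\dots,e_n$ of every tangent space.\footnote{In \cite{MWY} the inner sum is misprinted as starting at $m+1$. The computations there use the definition given here.}
\end{defn}

Like \cite{MWY}, we follow the scheme of Chodosh-Li and Gromov, which has its origin in an outline by Schoen-Yau \cite{SY87}. One finds an area minimizing hypersurface $\Sigma\subset\overline M$ whose boundary links a geodesic line from far away. Inside $\Sigma$ one finds a $\mu$-bubble $X$, again far from the line and linked with it. A contradiction follows once $X$ is filled within a bounded distance of itself. Nearly all of the work lies in this last step, and we shorten it in two ways.

The first concerns the curvature estimates. In \cite{MWY}, the hypothesis of the Shen-Ye diameter estimate \cite{ShY} is checked by a separate computation in each situation, and the case $(n,m)=(6,3)$ requires tuning four parameters. We use a single weighted inequality, called {\em $k$-admissibility}. The hypersurface $\Sigma$ is $(m-1)$-admissible, and $k$ drops by one on passing to a $\mu$-bubble. No closed manifold is $0$-admissible, and the diameter bound for $k=1$ is a formal consequence. This settles $m=2$ and $m=3$, with no separate treatment of $n=6$.

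The second concerns $m=4$, where $X$ is $2$-admissible and may have large diameter. In \cite{CL} and \cite{MWY}, $X$ is sliced along minimal hypersurfaces and then diced by an inductively constructed sequence of free boundary $\mu$-bubbles. These must be shown to have connected boundary, and for this \cite{MWY} proves a Frankel type theorem. We keep the slicing, but then lift the sliced manifold to a covering space of $X$ with vanishing first Betti number. This cover is complete and has no boundary, and the components of its distance annuli are uniformly small. So the level sets of one function do all the dicing. Free boundary problems and the Frankel type theorem are not needed. Since all our cuts are closed and disjoint, the filling argument also has no corners to keep track of.

Several ingredients come from earlier work. The weighted descent goes back to Schoen-Yau and to \cite{BHJ}, and it was combined with $\mu$-bubbles by S. Chen \cite{Chen}, whose dimension condition is the strict form of \eqref{eq:dim} below. The closest statement to our Proposition \ref{prop:descent} is the recursion theorem of J. Chen and Hong \cite{CH} for weighted minimizers. Raising the Jacobi eigenfunction to a power slightly below one is an idea from the six-dimensional cases of \cite{MWY}; we use it once, at the first step. Diameter bounds were derived from $\mu$-bubbles in \cite{CL} and by Xu \cite{Xu}. Lemma \ref{lem:annuli} is the triangle argument of Gromov-Lawson \cite[Corollary 10.11]{GL}; see also \cite[4.D]{Gro20}, \cite{CLL}, and the width estimates for bi-Ricci curvature in \cite{Xu,Ma}. Three-dimensional width estimates that combine minimal surfaces with modified distance functions appear in \cite{LM,WZ}. Our contribution is a form of the descent that includes the equality cases of \eqref{eq:dim}, and the use of the cover in place of free boundary dicing.

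\begin{rem}
A recent preprint of OpenAI \cite{OAI} gives a proof of the $K(\pi,1)$ conjecture, which is the case $m=n-1$, in all dimensions. We do not use it. For $m\le n-2$, Theorem \ref{thm:main} is not a scalar curvature obstruction, since $S^{n-m}\times T^m$ satisfies \eqref{eq:acyclic} and has positive scalar curvature.
\end{rem}

\subsection{Organization}
Section \ref{sec:pre} proves two topological lemmas and states the standard existence results that we quote. Section \ref{sec:descent} contains all of the curvature computations. Section \ref{sec:decomp} cuts a $2$-admissible manifold into small pieces, and Section \ref{sec:proof} completes the proof of the Main Theorem.

\section{Preliminaries}\label{sec:pre}

We write $B_r(p)$ for a closed ball and $N_r(E)$ for the closed $r$-neighborhood of a set $E$. Chains are finite smooth singular chains with real coefficients. Hypersurfaces are smooth and embedded. A hypersurface with unit normal $\nu$ has second fundamental form $A=\grad\nu$ and mean curvature $H=\operatorname{tr}A$, and we set
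\[
J=|A|^2+\ric(\nu,\nu),
\]
where $\ric$ is the ambient Ricci tensor. A subscript $\nu$ denotes a normal derivative.

\subsection{Topological Preliminaries}

In this subsection, $\overline M$ is the universal cover of a closed Riemannian $n$-manifold $M$, and \eqref{eq:acyclic} holds for some $2\le m\le n-1$. Both lemmas are essentially contained in \cite{CL} and \cite{Gro20}. We include the proofs.

\begin{lem}\label{lem:uniform}
For each $r>0$ there is $F(r)\ge r$ such that, for all $p\in\overline M$ and $n-m+1\le j\le n$, every $j$-cycle in $B_r(p)$ bounds in $B_{F(r)}(p)$.
\end{lem}

\begin{proof}
Fix $o\in \overline M$ and a compact smooth domain $K\supset B_{r+\diam M}(o)$. The homology of $K$ is finite dimensional. By \eqref{eq:acyclic}, there is therefore a ball $B_{r'}(o)\supset K$ in which all $j$-cycles of $K$ bound, for all $j$ in the given range. A deck transformation moves $p$ to within $\diam M$ of $o$, so $F(r)=r+r'+\diam M$ works.
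\end{proof}

\begin{lem}\label{lem:link}
There are a geodesic line $\sigma$ and a smooth $(n-2)$-form $\beta$ on $\overline M$, with $d\beta$ supported in $N_1(\sigma)$, that have the following property. For each $L>1$, some compact oriented hypersurface with boundary $W\subset\overline M$ satisfies
\[
d(\bd W,\sigma)>L\qquad\text{and}\qquad \int_{\bd W}\beta\ne0.
\]
\end{lem}

\begin{proof}
The manifold $\overline M$ is orientable and $H_n(\overline M,\R)=0$, so it is non-compact. Take minimizing segments whose lengths tend to infinity, and move their midpoints into a fixed compact set by deck transformations. A subsequence converges to a unit speed line $\sigma:\R\to\overline M$. A Thom form of $\sigma$ is a closed $(n-1)$-form, and we take one supported in a tubular neighborhood inside $N_1(\sigma)$. Since $H^{n-1}(\overline M,\R)=0$, it equals $d\beta$ for some $\beta$.

Let $\sigma_+=\sigma([0,\infty))$, and choose a smooth function $f$ with $|f-d(\cdot,\sigma_+)|\le1$. Let $c\in(L+1,L+2)$ be a regular value of both $f$ and $f\circ\sigma$, and put $Z=f^{-1}(c)$. We have $f(\sigma(t))\le1$ for $t\ge0$, and $f(\sigma(t))\to\infty$ as $t\to-\infty$. Thus $Z$ has intersection number $\pm1$ with $\sigma$.

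Suppose that $x\in Z$ and $d(x,\sigma(t))\le L$. Then $t<0$, because $d(x,\sigma_+)\ge c-1>L$. Hence $|t|=d(\sigma(t),\sigma_+)\le L+c+1$. This shows that $Z\cap N_L(\sigma)$ is compact. Let $W\subset Z$ be a compact smooth domain containing this set in its interior. Then $\int_{\bd W}\beta=\int_Wd\beta=\pm1$.
\end{proof}

\subsection{Preliminaries on $\mu$-bubbles and Minimal Hypersurfaces}

Let $Y$ be a closed two-sided hypersurface in a Riemannian manifold, and let $\phi$ and $h$ be smooth functions defined near $Y$. We call $Y$ {\em $(\phi,h)$-stable} if
\begin{equation}\label{eq:first}
H+\phi_\nu=h\quad\text{on }Y
\end{equation}
and
\[
\int_Y\Big(|\grad_Yv|^2-\big(J-\grad^2\phi(\nu,\nu)+h_\nu\big)v^2\Big)e^\phi\ge0\qquad\text{for all }v\in C^\infty(Y).
\]
These are the first and second variation conditions for a minimizer of Gromov's $\mu$-bubble functional $\int_{\bd\Omega}e^\phi-\int(\chi_\Omega-\chi_{\Omega_0})he^\phi$, where $\Omega_0$ is a reference domain and $\nu$ points out of $\Omega$. For $h=0$, they say that $Y$ is a stable critical point of the weighted area $\int_Ye^\phi$. Writing a positive first eigenfunction of the quadratic form on each component as $e^\psi$, we obtain $\psi\in C^\infty(Y)$ with
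\begin{equation}\label{eq:second}
-\lap_Y\psi-|\grad_Y\psi|^2-\la\grad_Y\phi,\grad_Y\psi\ra\ \ge\ J-\grad^2\phi(\nu,\nu)+h_\nu .
\end{equation}

We quote three standard existence results. None of them involves a positive curvature hypothesis.

\begin{prop}\label{prop:exist}
Let $V$ be a compact connected oriented Riemannian manifold, possibly with boundary, with $2\le\dim V\le7$, and let $\phi\in C^\infty(V)$.
\begin{itemize}
\item[(i)] Suppose that $\bd V=\bd_+V\sqcup\bd_-V$, where both parts are non-empty unions of components, and that $h\in C^\infty(\inter V)$ tends to $\pm\infty$ at $\bd_\pm V$. Then there is a compact smooth domain $\Omega\subset V\setminus\bd_-V$, containing a neighborhood of $\bd_+V$, such that $\bd\Omega\setminus\bd_+V$ is $(\phi,h)$-stable.
\item[(ii)] Suppose that $H+\phi_\nu=0$ on $\bd V$, which may be empty. Then each class in $H_{\dim V-1}(V,\Z)$ is an integer combination of components of $\bd V$ and of closed connected $(\phi,0)$-stable hypersurfaces in $\inter V$.
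\end{itemize}
Now let $\overline M$ be the universal cover of a closed Riemannian manifold of dimension $3\le n\le7$.
\begin{itemize}
\item[(iii)] For each compact oriented hypersurface with boundary $W\subset\overline M$, there is a compactly supported mass minimizing integral current $T$ with $\bd T=\bd W$. Away from $\bd W$, it is given by a smooth oriented stable minimal hypersurface $\spt T\setminus\bd W$ with a locally constant multiplicity $\theta$.
\end{itemize}
\end{prop}

Part (i) is the existence theorem for $\mu$-bubbles; see \cite[Proposition 2.1]{Zhu} and \cite[Section 3]{CL}. Parts (ii) and (iii) are the existence and regularity theorems for minimizing currents of codimension one \cite{Fed,Sim}. In (ii) one minimizes in the metric $e^{2\phi/(\dim V-1)}g$. The boundary is minimal in this metric, so it is a barrier by the strong maximum principle \cite{SW}, \cite[Theorem 4]{Whi}. In (iii) the support is compact by the monotonicity formula, because $\overline M$ has bounded geometry.

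\section{Descent and Diameter Estimates}\label{sec:descent}

In this section and the next, $2\le m\le4$, $m<n\le6$, and $(M^n,g)$ is a closed manifold with positive $m$-intermediate curvature. Put $q=n-m$. For $m=2,3,4$ we have $q\le4,3,2$ respectively, so that
\begin{equation}\label{eq:dim}
1-\frac2q\le\frac1m .
\end{equation}

Let $X$ be a Riemannian manifold of dimension $q+k$. For a tangent $q$-plane $P$ with orthonormal basis $e_1,\dots,e_q$, define
\[
\cS_X(P)=\scal_X-\sum_{i,j=1}^q\Rm_X(e_i,e_j,e_i,e_j).
\]
This is twice the $k$-intermediate curvature of an orthonormal basis of $P^\perp$, and it is zero if $k=0$. We scale $g$ so that $\cS_M\ge m+1$.

Suppose that $k\ge1$, that $Y\subset X$ is a two-sided hypersurface, and that $P$ is tangent to $Y$. Let $A_P$ be the restriction of $A$ to $P$, and let $b=\operatorname{tr}A_P$. The Gauss equation gives
\[
\cS_Y(P)=\cS_X(P)-2\ric(\nu,\nu)+(H^2-|A|^2)-(b^2-|A_P|^2).
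\]
By \eqref{eq:dim}, we have $b^2-|A_P|^2\le(1-\frac1q)b^2\le(\frac1q+\frac1m)b^2$. Therefore
\begin{equation}\label{eq:gauss}
\cS_Y(P)+2J\ \ge\ \cS_X(P)+H^2+|A|^2-\Big(\frac1q+\frac1m\Big)b^2 .
\end{equation}
The trace of $A$ on the $(k-1)$-dimensional complement of $P$ in $TY$ is $H-b$, so
\begin{equation}\label{eq:trace}
|A|^2\ge\frac{b^2}q+\frac{(H-b)^2}{k-1}.
\end{equation}
When $k=1$ we have $H=b$, and the last term is to be read as zero, here and below.

\subsection{Admissible Manifolds}

The following definition involves a number $\delta\in(0,1)$, which will be fixed in Proposition \ref{prop:start}.

\begin{defn}
Let $0\le k\le m-1$ and $s_k=m-k-\delta>0$. An oriented Riemannian manifold $X^{q+k}$ without boundary, not necessarily complete or connected, is {\em $k$-admissible} if it has a smooth function $\phi$, called a {\em weight}, such that
\begin{equation}\label{eq:adm}
\cS_X(P)-2\lap_X\phi-\Big(1+\frac1{s_k}\Big)|\grad_X\phi|^2\ \ge\ k+1
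\end{equation}
for all tangent $q$-planes $P$.
\end{defn}

Note that every covering space of a $k$-admissible manifold is $k$-admissible.

\begin{prop}\label{prop:start}
There is $\delta\in(0,1)$, depending only on $(M,g)$ and $m$, for which the interior $\Sigma$ of every compact two-sided stable minimal hypersurface in $\overline M$, with or without boundary, is $(m-1)$-admissible.
\end{prop}

\begin{proof}
Let $\kappa=(\frac1q+\frac1m)/(\frac1q+\frac1{m-1})<1$. Taking $k=m$ and $H=0$ in \eqref{eq:gauss} and \eqref{eq:trace}, we get
\[
\cS_\Sigma(P)+2J\ge m+1+(1-\kappa)|A|^2 .
\]
Since $M$ is compact, we can choose $t\in(0,1)$ with $2(1-t)\le1-\kappa$ and $2(1-t)\ric_M\le g$. Then $2(1-t)J\le 1+(1-\kappa)|A|^2$, and so $\cS_\Sigma(P)+2tJ\ge m$.

By stability, the first Dirichlet eigenfunctions of the Jacobi operator on the components of $\Sigma$ give a function $u>0$ with $-\lap_\Sigma u\ge Ju$. (On a closed component there is no boundary condition.) For $\phi=t\log u$ we find
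\[
\cS_\Sigma(P)-2\lap_\Sigma\phi-\frac2t|\grad_\Sigma\phi|^2=\cS_\Sigma(P)-2t\,\frac{\lap_\Sigma u}{u}\ge m .
\]
This is \eqref{eq:adm} for $k=m-1$, if we define $\delta\in(0,1)$ by $1-\delta=t/(2-t)$.
\end{proof}

We fix this $\delta$ from now on. The next proposition is the only other curvature computation in the paper.

\begin{prop}\label{prop:descent}
Let $X$ be $k$-admissible with weight $\phi$, where $k\ge1$. Let $Y\subset X$ be $(\phi,h)$-stable, and assume that $|\grad_X h|\le\frac\delta4(1+h^2)$ along $Y$. Then $Y$ is $(k-1)$-admissible.
\end{prop}

\begin{proof}
Write $s=s_k$, take $\psi$ as in \eqref{eq:second}, and let $P$ be a $q$-plane tangent to $Y$. We show that $\phi+\psi$ is a weight on $Y$. Since $\lap_X\phi=\lap_Y\phi+\grad^2\phi(\nu,\nu)+H\phi_\nu$, inequality \eqref{eq:adm} reads
\[
\cS_X(P)-2\lap_Y\phi-\Big(1+\frac1s\Big)|\grad_Y\phi|^2\ \ge\ k+1+2\grad^2\phi(\nu,\nu)+2H\phi_\nu+\Big(1+\frac1s\Big)\phi_\nu^2 .
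\]
By \eqref{eq:gauss} and \eqref{eq:trace},
\[
\cS_Y(P)-\cS_X(P)\ \ge\ -2J+H^2+\frac{(H-b)^2}{k-1}-\frac{b^2}m .
\]
Add these two inequalities to twice \eqref{eq:second}. The terms $J$ and $\grad^2\phi(\nu,\nu)$ cancel, and $(H+\phi_\nu)^2=h^2$ by \eqref{eq:first}. We are left with
\begin{equation}\label{eq:sum}
\begin{aligned}
&\cS_Y(P)-2\lap_Y(\phi+\psi)-|\grad_Y(\phi+\psi)|^2-\Big(\frac{|\grad_Y\phi|^2}s+|\grad_Y\psi|^2\Big)\\
&\qquad\qquad\ge\ k+1+2h_\nu+h^2+\frac{\phi_\nu^2}s+\frac{(H-b)^2}{k-1}-\frac{b^2}m .
\end{aligned}
\end{equation}
Now $b=h-\phi_\nu-(H-b)$ and $m=(1+\delta)+s+(k-1)$. The Cauchy-Schwarz inequality gives
\[
\frac{b^2}m\le\frac{h^2}{1+\delta}+\frac{\phi_\nu^2}s+\frac{(H-b)^2}{k-1}
\qquad\text{and}\qquad
\frac{|\grad_Y(\phi+\psi)|^2}{s+1}\le\frac{|\grad_Y\phi|^2}s+|\grad_Y\psi|^2 .
\]
Inserting both into \eqref{eq:sum}, we obtain
\[
\cS_Y(P)-2\lap_Y(\phi+\psi)-\Big(1+\frac1{s+1}\Big)|\grad_Y(\phi+\psi)|^2\ \ge\ k+1+\frac{\delta}{1+\delta}h^2-2|\grad_X h|\ \ge\ k,
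\]
where the last step uses $2|\grad_Xh|\le\frac\delta2(1+h^2)$ and $\delta<1$. Since $s+1=s_{k-1}$, this proves the claim.
\end{proof}

\subsection{Diameter Estimates}

Set $D=8\pi/\delta+3$.

\begin{prop}\label{prop:separate}
Let $X$ be $k$-admissible with $k\ge1$. Let $a\in\R$, and let $\rho:X\to\R$ be a $1$-Lipschitz function for which $\{\rho\le a+D\}$ is compact. Then there is a compact smooth domain $\Omega\subset X$ with
\[
\{\rho\le a\}\subset\inter\Omega\subset\Omega\subset\{\rho<a+D\},
\]
such that every component of $\bd\Omega$ is $(k-1)$-admissible. The boundary may be empty.
\end{prop}

\begin{proof}
Choose a smooth function $f$ with $|f-\rho|<1$ and $|\grad f|\le2$. Choose $c\in(a+1,a+2)$ so that $c$ and $c'=c+8\pi/\delta$ are regular values of $f$. Then $\{\rho\le a\}\subset\{f<c\}$, and $\{f\le c'\}$ is a compact subset of $\{\rho<a+D\}$. On the interior of the band $\{c\le f\le c'\}$, define
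\[
h=\cot\Big(\frac\delta8(f-c)\Big).
\]
This function tends to $+\infty$ at $\{f=c\}$ and to $-\infty$ at $\{f=c'\}$, and it satisfies $|\grad h|\le\frac\delta4(1+h^2)$.

Apply Proposition \ref{prop:exist}(i), with the weight $\phi$ of $X$, in each component of the band that meets both level sets. Let $\Omega$ be the union of the resulting domains, the set $\{f\le c\}$, and the components of the band that miss $\{f=c'\}$. Then $\bd\Omega$ is $(\phi,h)$-stable, and Proposition \ref{prop:descent} applies.
\end{proof}

\begin{corollary}\label{cor:diam}
No non-empty closed manifold is $0$-admissible. A closed connected $1$-admissible manifold has diameter at most $D$ and finite fundamental group.
\end{corollary}

\begin{proof}
For $k=0$ we have $\cS_X=0$, so \eqref{eq:adm} fails at a minimum point of $\phi$. For $k=1$, apply Proposition \ref{prop:separate} to the universal cover, with $a=0$ and $\rho=d(p,\cdot)$ for any point $p$. The domain $\Omega$ contains $p$, and its boundary is empty by the first assertion. Hence $\Omega$ is the whole cover, which is therefore compact and contained in $B_D(p)$.
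\end{proof}

\section{A Decomposition Theorem}\label{sec:decomp}

This section is needed only for $m=4$, which we now assume. To {\em cut} a manifold along disjoint closed two-sided hypersurfaces means to replace each of them by two boundary copies. The components of the result are called {\em pieces}.

\begin{theorem}\label{thm:decomp}
A closed connected $2$-admissible manifold $X$ can be cut along finitely many disjoint closed two-sided hypersurfaces so that the image in $X$ of each piece has diameter at most $13D$.
\end{theorem}

We first show that distance annuli have small components when the first Betti number vanishes.

\begin{lem}\label{lem:annuli}
Let $\hat X$ be a complete connected $2$-admissible manifold with $H_1(\hat X,\R)=0$, and let $\rho=d(p,\cdot)$ for some $p\in\hat X$. If $x$ and $y$ are joined by a path on which $r\le\rho\le r+w$, then $d(x,y)\le2w+3D$.
\end{lem}

\begin{proof}
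If $r\le D$, then $d(x,y)\le\rho(x)+\rho(y)\le2w+2D$. Otherwise, apply Proposition \ref{prop:separate} with $a=r-D$. The resulting domain $\Omega$ has $p$ in its interior and misses the given path, and $\rho>r-D$ on $\bd\Omega$.

Let $\gamma_x$ and $\gamma_y$ be minimizing geodesics from $p$ to $x$ and $y$. The geodesic $\gamma_x$ has intersection number one with $\bd\Omega$, so it has non-zero intersection number with some component $Y$ of $\bd\Omega$. The loop formed by $\gamma_x$, the given path, and $\gamma_y$ has intersection number zero with $Y$, because $H_1(\hat X,\R)=0$. Thus $\gamma_y$ meets $Y$ too. Pick $x'\in\gamma_x\cap Y$ and $y'\in\gamma_y\cap Y$. Then $d(x,x')=\rho(x)-\rho(x')\le w+D$, and likewise $d(y,y')\le w+D$. Finally, $Y$ is $1$-admissible, so $d(x',y')\le D$ by Corollary \ref{cor:diam}.
\end{proof}

The next lemma is the slicing step of \cite{CL}, which is also used in \cite{MWY}.

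\begin{lem}\label{lem:slice}
A closed connected $2$-admissible manifold $X$ can be cut along a finite, possibly empty, family of disjoint closed connected two-sided hypersurfaces $S_i$ with $\diam S_i\le D$, so that the resulting manifold $V$ is connected and $H_1(V,\R)=0$.
\end{lem}

\begin{proof}
Let $\phi$ be a weight on $X$. Consider finite families of disjoint connected $(\phi,0)$-stable hypersurfaces whose union has connected complement. Each member of such a family is crossed exactly once by some loop that misses the other members. So the family has at most $b_1(X)$ members, and we may choose a maximal family $\{S_i\}$. By Proposition \ref{prop:descent} with $h=0$ and Corollary \ref{cor:diam}, each $S_i$ has diameter at most $D$ and finite fundamental group. In particular, $H^1(\bd V,\Z)=0$.

Suppose that $H_1(V,\R)\neq0$. Then some $\alpha\in H^1(V,\Z)$ is non-zero on a loop $\gamma\subset\inter V$. Since $H^1(\bd V,\Z)=0$, the class $\alpha$ comes from $H^1(V,\bd V;\Z)\cong H_{\dim V-1}(V,\Z)$. So some class in the latter group has non-zero intersection number with $\gamma$. The components of $\bd V$ satisfy $H+\phi_\nu=0$ and miss $\gamma$. Proposition \ref{prop:exist}(ii) therefore gives a connected $(\phi,0)$-stable hypersurface in $\inter V$ with non-zero intersection number with $\gamma$. It does not separate $V$, so it can be added to the family. This contradicts maximality.
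\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
Take $V$ from Lemma \ref{lem:slice}, and let $\iota:V\to X$ be the gluing map. Let $\hat X\to X$ be the Riemannian cover corresponding to the subgroup $\iota_*\pi_1(V)$. It is complete and $2$-admissible. The map $\iota$ lifts to a map $\hat\iota:V\to\hat X$ that is surjective on fundamental groups. Hence $H_1(\hat X,\R)=0$, and Lemma \ref{lem:annuli} applies to $\hat X$.

Fix $p\in\hat X$, and define $\rho(x)=d_{\hat X}(p,\hat\iota(x))$ for $x\in V$. This function varies by at most $D$ on each component of $\bd V$. Approximate $\rho$ by a smooth function, and interpolate on a thin collar of each boundary component to one of the values that $\rho$ takes on that component. This gives $f\in C^\infty(V)$ that is constant on each component of $\bd V$ and satisfies $|f-\rho|\le2D$. By Sard's theorem, we can choose $c$ so that every number in $c+D\Z$ is a regular value of $f$ and lies outside the finite set $f(\bd V)$. Then $f^{-1}(c+D\Z)$ is a closed two-sided hypersurface in $\inter V=X\setminus\bigcup_iS_i$.

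Cut $X$ along this hypersurface and along the $S_i$. Each piece is a path connected subset of $V$ on which $f$ stays in an interval of length $D$. On it, $\rho$ stays in an interval of length $5D$. By Lemma \ref{lem:annuli}, its image in $\hat X$ has diameter at most $13D$. The projection $\hat X\to X$ does not increase distances, so the theorem follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $M$ be as in Theorem \ref{thm:main}, and suppose that it has a metric of positive $m$-intermediate curvature.

\subsection{The Ricci Curvature Case}

If $m=1$, the Ricci curvature is positive, so $\overline M$ is compact by the Bonnet-Myers theorem. Being simply connected, it is also orientable. Thus $H_n(\overline M,\R)=\R$, contrary to \eqref{eq:acyclic}.

\subsection{The Cases $2\le m\le4$ and $n\le6$}

Scale the metric and fix $\delta$ and $D$ as in Section \ref{sec:descent}. With $F$ as in Lemma \ref{lem:uniform}, put
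\[
r=13D,\qquad R=F\big(r+F(r)\big).
\]

\begin{prop}\label{prop:fill}
Let $X\subset\overline M$ be a closed connected submanifold of dimension $n-2$ that is $(m-2)$-admissible in the induced metric. Then $X$ bounds a chain in $N_R(X)$.
\end{prop}

\begin{proof}
For $m=2$, there is no such $X$ by Corollary \ref{cor:diam}. For $m=3$, the same corollary gives $\diam X\le D\le r+F(r)$, and we apply Lemma \ref{lem:uniform} in degree $n-2$.

For $m=4$, cut $X$ as in Theorem \ref{thm:decomp}. Let $U_i$ be the pieces, oriented like $X$, and let $Y_j$ be the components of the cutting hypersurfaces, each with a fixed orientation. Using a compatible triangulation, we regard them as chains in $\overline M$. Then
\[
X=\sum_iU_i,\qquad \bd U_i=\sum_j\epsilon_{ij}Y_j,\qquad\sum_i\epsilon_{ij}=0,
\]
where $\epsilon_{ij}=0$ unless $Y_j\subset U_i$. Every $U_i$, and hence every $Y_j$, has diameter at most $r$ in $\overline M$. By Lemma \ref{lem:uniform} in degree $n-3$, we can write $Y_j=\bd E_j$ with $E_j\subset N_{F(r)}(Y_j)$. Now
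\[
X=\sum_i\Big(U_i-\sum_j\epsilon_{ij}E_j\Big).
\]
The $i$-th summand is an $(n-2)$-cycle in the ball of radius $r+F(r)$ about a point of $U_i$. By Lemma \ref{lem:uniform}, it bounds in $N_R(X)$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
Take $\sigma$, $\beta$, and $W$ from Lemma \ref{lem:link}, with $L=R+D+2$. Let $T$ and $\theta$ be given by Proposition \ref{prop:exist}(iii). The set $\spt T\cap N_L(\sigma)$ is compact and misses $\bd W$. So it lies in the interior $\Sigma$ of a compact smooth domain in $\spt T\setminus\bd W$. By Proposition \ref{prop:start}, $\Sigma$ is $(m-1)$-admissible.

Apply Proposition \ref{prop:separate} to $\Sigma$, with $\rho=d_{\overline M}(\cdot,\sigma)$ and $a=R+2$. We obtain a compact domain $\Omega\subset\Sigma$ whose interior contains $\spt T\cap N_{R+2}(\sigma)$, and whose boundary components $X$ are $(m-2)$-admissible. The form $d\beta$ is supported in $N_1(\sigma)$, and $\theta$ is locally constant. Stokes' theorem therefore gives
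\[
0\ne\int_{\bd W}\beta=T(d\beta)=\int_\Omega\theta\,d\beta=\sum_{X\subset\bd\Omega}\theta|_X\int_X\beta .
\]
But each $X$ lies at distance greater than $R+2$ from $\sigma$. By Proposition \ref{prop:fill}, it bounds a chain that misses $N_1(\sigma)$, and so $\int_X\beta=0$. The sum on the right vanishes, which is a contradiction.
\end{proof}

\end{document}
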